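\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\St}{\mathrm{S}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathds{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Uhlmann's theorem for $\alpha$-$z$ R\'enyi relative entropies\\ and its rate of convergence}
\author{Claude}
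\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The regularized Uhlmann theorem says that the smallest sandwiched R\'enyi relative entropy between $\rho_{AB}^{\otimes n}$ and an extension of $\sigma_A^{\otimes n}$ is $nD_\alpha(\rho_A\|\sigma_A)+O(\log n)$. We strengthen it in two ways. First, we give a single-letter formula for the regularized minimum for every $\alpha$-$z$ R\'enyi relative entropy that satisfies data processing, including the Petz family. Second, we determine the error term up to an additive constant. For the relative entropy and all sandwiched orders in $(\frac12,\infty)$, the error is bounded in $n$ if $\rho_A$ and $\sigma_A$ do not commute. If they commute, it is either zero or $\frac12\log n+O(1)$. An analogous trichotomy holds for the $\alpha$-$z$ family.
\end{abstract}

\section{Introduction}

Fix states $\rho_{AB}$ and $\sigma_A$ on finite-dimensional systems, and let $\cC_n$ be the set of states on $A^nB^n$ whose marginal on $A^n$ is $\sigma_A^{\otimes n}$. For a divergence $\mathbb D$, we measure how well such an extension can approximate $\rho_{AB}^{\otimes n}$ by
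\begin{align}
\mathbb D(\rho_{AB}^{\otimes n}\|\cC_n):=\inf_{\tau\in\cC_n}\mathbb D(\rho_{AB}^{\otimes n}\|\tau)
\qquad\text{and}\qquad
\mathbb D^\infty(\rho_{AB}\|\cC):=\lim_{n\to\infty}\frac1n\,\mathbb D(\rho_{AB}^{\otimes n}\|\cC_n)\,.
\end{align}
The data-processing inequality (DPI) gives $\mathbb D(\rho_{AB}\|\cC_1)\ge\mathbb D(\rho_A\|\sigma_A)$. Equality holds for the sandwiched R\'enyi relative entropy $D_\alpha$ at $\alpha=\frac12$, which is Uhlmann's theorem~\cite{Uhl76}, and at $\alpha=\infty$~\cite{MFSR24}. It can fail at every order in between~\cite{MFSR24,MSR25}. Mazzola, Sutter, and Renner~\cite{MSR25} showed that regularization restores it, extending the case $\alpha>1$ from~\cite{MFSR24}.

\begin{theorem}[\cite{MFSR24,MSR25}]\label{thm_known}
For $\alpha\in[\frac12,\infty]$ we have $D_\alpha^\infty(\rho_{AB}\|\cC)=D_\alpha(\rho_A\|\sigma_A)$.
\end{theorem}

Fang, Fawzi, and Fawzi~\cite{FFF25} proved an exact single-copy identity for measured R\'enyi relative entropies, which also implies Theorem~\ref{thm_known}. Girardi, Mele, and Lami~\cite{GML25} used the random purification channel to extend the theorem to all weakly quasi-concave divergences, and a version for channels appears in~\cite{GMZFL25}.

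These works leave two questions open. The first concerns other R\'enyi divergences. Every weakly quasi-concave extension of the classical R\'enyi divergence regularizes to the sandwiched one~\cite{GML25}, so the Petz family is not covered. The second concerns finite $n$. The known proofs lose a term $c\log n$, where $c$ grows with the dimension, and they do not show whether any growth in $n$ is necessary. We answer both questions.

\paragraph{Main results.}
\begin{enumerate}[(1)]
\item Let $D_{\alpha,z}$ be any $\alpha$-$z$ R\'enyi relative entropy that satisfies the DPI, with $\alpha\neq1$, and put $s=\frac{1-\alpha}{z}$. We prove the \textbf{regularized Uhlmann formula}
\begin{align}\label{eq_main1}
D_{\alpha,z}^\infty(\rho_{AB}\|\cC)=\sup_{\xi_A>0,\ \tr\,\xi_A=1}\ \frac{\alpha}{\alpha-1}\log\tr\Big[\Big(\xi_A^{-\frac s2}\sigma_A^{\frac s2}\,\rho_{AB}^{\frac\alpha z}\,\sigma_A^{\frac s2}\xi_A^{-\frac s2}\Big)^{\frac z\alpha}\Big]\,,
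\end{align}
see Theorem~\ref{thm_reg}. For $z=\alpha$, the right-hand side is $D_\alpha(\rho_A\|\sigma_A)$. For $z\ne\alpha$, it differs in general from $D_{\alpha,z}(\rho_A\|\sigma_A)$. If $|s|=1$, as for the Petz divergence of order two, the formula holds without regularization.

\item We determine the \textbf{rate of convergence}. Let $\alpha\in(\frac12,\infty)$, including $\alpha=1$, and let $\ell_A=\log\rho_A-\log\sigma_A$. Then
\begin{align}\label{eq_main2}
D_\alpha(\rho_{AB}^{\otimes n}\|\cC_n)-nD_\alpha(\rho_A\|\sigma_A)=
\begin{cases}
O(1)&\text{if }[\rho_A,\sigma_A]\ne0\,,\\
\frac12\log n+O(1)&\text{if }[\rho_A,\sigma_A]=0,\ [\rho_{AB},\ell_A\otimes\id_B]\ne0\,,\\
0&\text{if }[\rho_A,\sigma_A]=0,\ [\rho_{AB},\ell_A\otimes\id_B]=0\,.
\end{cases}
\end{align}
Thus, for noncommuting marginals, Uhlmann's identity holds on any number of copies up to a fixed additive constant. This constant cannot in general be replaced by $o(1)$ (Appendix~\ref{app_const}). Theorem~\ref{thm_rate} gives the statement for all $(\alpha,z)$ with $|s|<1$. The third line is essentially the classical case treated in~\cite{MFSR24,MSR25}.
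\end{enumerate}

\paragraph{The commuting case.}
An example shows where the logarithm comes from. Let $\rho_{AB}$ be the pure state $\sum_x\sqrt{p(x)}\ket{xx}$ and let $\sigma_A=\sum_xq(x)\ket x\!\bra x$, with $p,q>0$. Let $\Pi_k$ project onto those $x$ for which $\log\frac{p(x)}{q(x)}=k$, and put $\pi(k)=\tr[\Pi_k\rho_A]$. Then $\tau=\sum_k\ee^{-k}\Pi_k\rho_{AB}\Pi_k$ extends $\sigma_A$, and
\begin{align}
D(\rho_{AB}\|\tau)=-\sum_k\pi(k)\log\big(\ee^{-k}\pi(k)\big)=D(p\|q)+H(\pi)\,.
\end{align}
The loss is the entropy of the log-likelihood ratio. On $n$ copies, after rounding this ratio to an integer, the loss is about $\frac12\log n$.

Now suppose that the marginals do not commute. Every vector that is typical for $\rho_A^{\otimes n}$ is then spread over about $\sqrt n$ unit windows of the spectrum of $\log\sigma_A^{\otimes n}$. A filtered version of the construction therefore uses only a fraction $O(n^{-1/2})$ of the available marginal. It can be scaled up by a factor of order $\sqrt n$, which cancels the loss. This use of coherence is similar in spirit to \AA berg's coherence reservoirs~\cite{Abe14}.

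\paragraph{Paper organization.}
Section~\ref{sec_prelim} collects definitions and the interpolation theorem that we use. Section~\ref{sec_reg} proves one-shot bounds and deduces~\eqref{eq_main1}. Section~\ref{sec_rate} applies these bounds to tensor powers and proves~\eqref{eq_main2}. The appendices contain two technical facts and an example.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation}
Logarithms are natural, and $\St(A)$ is the set of states on $A$. Powers and logarithms of a positive semidefinite operator are taken on its support and vanish on its kernel. In particular, $X^0$ is the support projector. We omit factors $\id_B$. Traces and norms of expressions that contain only operators on $A$ are evaluated on $A$.

The Schatten (quasi-)norms satisfy H\"older's inequality $\norm{XY}_r\le\norm X_p\norm Y_q$ for all $p,q\in(0,\infty]$ with $\frac1r=\frac1p+\frac1q$. We often combine it with the identity $\|\xi^{1/p}\|_p=1$ for states $\xi$. The fidelity is $F(\xi,\xi')=\|\sqrt\xi\sqrt{\xi'}\|_1^2$.

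We abbreviate $\rho=\rho_{AB}$ and $\sigma=\sigma_A$, and we assume $\sigma>0$. Remark~\ref{rmk_singular} removes this assumption. If $T_{AB}\ge0$ and $\tr_BT\le\sigma$, then
\begin{align}\label{eq_complete}
\tau:=T+(\sigma-\tr_BT)\otimes\frac{\id_B}{d_B}\qquad\text{satisfies}\qquad\tau\in\cC_1\quad\text{and}\quad\tau\ge T\,.
\end{align}

\subsection{Entropic quantities}
For $\alpha\ne1$ and $s:=\frac{1-\alpha}z$, the $\alpha$-$z$ R\'enyi relative entropy~\cite{AD15} is
\begin{align}\label{eq_def_D}
D_{\alpha,z}(\rho\|\tau):=\frac1{\alpha-1}\log\tr\big[(\tau^{\frac s2}\rho^{\frac\alpha z}\tau^{\frac s2})^z\big]=-\frac2s\log\norm{\tau^{\frac s2}\rho^{\frac\alpha{2z}}}_{2z}\,.
\end{align}
The choice $z=\alpha$ gives $D_\alpha$, and $z=1$ gives the Petz family. We also set $D_{1,1}(\rho\|\tau):=D(\rho\|\tau)=\tr[\rho(\log\rho-\log\tau)]$, for which $s=0$. For $\alpha\ge1$, the value is $+\infty$ unless the support of $\tau$ contains that of $\rho$. We call $(\alpha,z)$ \emph{admissible} if it equals $(1,1)$ or if
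\begin{align}
0<\alpha<1,\ \ z\ge\max\{\alpha,1-\alpha\}\qquad\text{or}\qquad\alpha>1,\ \ \max\{\tfrac\alpha2,\alpha-1\}\le z\le\alpha\,.
\end{align}
For $\alpha\neq1$, this is exactly the range of the DPI~\cite{Zha20}. Throughout, $(\alpha,z)$ is admissible, and hence $|s|\le1$.

We denote the right-hand side of~\eqref{eq_main1} by
\begin{align}\label{eq_def_U}
U=U_{\alpha,z}(\rho_{AB}\|\sigma_A):=\sup_{\xi\in\St(A),\ \xi>0}-\frac2s\log\norm{\xi^{-\frac s2}\sigma^{\frac s2}\rho^{\frac\alpha{2z}}}_{\frac{2z}\alpha}\,,
\end{align}
and we set $U:=D(\rho_A\|\sigma_A)$ for $\alpha=1$. The optimization in~\eqref{eq_def_U} has the form of Pisier's two-indexed Schatten norm~\cite{Pis98,DJKR06} with indices $(z,\frac z\alpha)$. Closely related functionals define the conditional entropies of~\cite{RGT24}. Our object of study is the \emph{gap}
\begin{align}
g_n:=D_{\alpha,z}(\rho^{\otimes n}\|\cC_n)-nU\,.
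\end{align}

\subsection{Complex interpolation}
For $\theta\in(0,1)$, consider the probability densities
\begin{align}
\beta_\theta(t):=\frac{\sin(\pi\theta)}{2\theta(\cosh(\pi t)+\cos(\pi\theta))}\qquad\text{and}\qquad\beta_0(t):=\lim_{\theta\searrow0}\beta_\theta(t)=\frac{\pi}{2(\cosh(\pi t)+1)}\,.
\end{align}
Let $G$ be an entire matrix-valued function that is bounded on the strip $0\le\mathrm{Re}\,w\le1$. Let $p_0,p_1\in[1,\infty]$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. The Stein--Hirschman theorem~\cite[Theorem~3.1]{SBT17} states that
\begin{align}\label{eq_SH}
\log\norm{G(\theta)}_p\le\int_\R\Big((1-\theta)\beta_{1-\theta}(t)\log\norm{G(\ci t)}_{p_0}+\theta\beta_\theta(t)\log\norm{G(1+\ci t)}_{p_1}\Big)\di t\,.
\end{align}
Every function to which we apply~\eqref{eq_SH} is a finite sum of terms $\ee^{cw}X$ with $c\in\R$, so the hypotheses hold. The use of interpolation for R\'enyi divergences and recoverability goes back to~\cite{Bei13,Wil15,JRSWW18}.

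\section{Uhlmann's theorem for $\alpha$-$z$ R\'enyi relative entropies}\label{sec_reg}

\subsection{Lower bound and tilted states}

\begin{lemma}\label{lem_converse}
Let $\alpha\ne1$, $\tau\in\St(A\otimes B)$, and $\xi\in\St(A)$ with $\xi>0$. Let $X$ be an operator on $A\otimes B$. If $s<0$, assume that its range lies in the support of $\tau$. Then
\begin{align}\label{eq_converse}
-\frac2s\log\norm{\xi^{-\frac s2}\tau_A^{\frac s2}X}_{\frac{2z}\alpha}\le-\frac2s\log\norm{\tau^{\frac s2}X}_{2z}\,.
\end{align}
Consequently, $g_n\ge0$ for all $n$ and all admissible $(\alpha,z)$.
\end{lemma}
\begin{proof}
Put $\theta=|s|$ and $G(w)=\tau^{\frac w2}\tau_A^{-\frac w2}\xi^{\frac w2}$. We have $\norm{G(\ci t)}_\infty\le1$ and $\norm{G(1+\ci t)}_2^2=\tr[\tau_A^0\xi]\le1$. Hence $\norm{G(\theta)}_{2/\theta}\le1$, by~\eqref{eq_SH} if $\theta<1$. Now
\begin{align}
\tau^{\frac s2}X=G(\theta)\,\xi^{-\frac s2}\tau_A^{\frac s2}X\quad\text{if }s>0\,,\qquad\qquad
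\xi^{-\frac s2}\tau_A^{\frac s2}X=G(\theta)^\dagger\,\tau^{\frac s2}X\quad\text{if }s<0\,.
\end{align}
Since $\frac1{2z}=\frac s2+\frac\alpha{2z}$, H\"older's inequality gives~\eqref{eq_converse} in both cases. Applying~\eqref{eq_converse} to $\tau\in\cC_n$, $\xi^{\otimes n}$, and $X=(\rho^{\otimes n})^{\frac\alpha{2z}}$ yields $g_n\ge0$. For $\alpha=1$, this inequality is the DPI.
\end{proof}

We call $\eta\in\St(A\otimes B)$, with marginal $\omega:=\eta_A$, a \emph{tilted state} if for some $u\in\R$
\begin{align}\label{eq_tilted}
\rho^{\frac\alpha z}=\ee^{-su}\,\sigma^{-\frac s2}\omega^{\frac s2}\,\eta^{\frac\alpha z}\,\omega^{\frac s2}\sigma^{-\frac s2}\,.
\end{align}
For $\alpha=1$ this means $\eta=\rho$. In general,~\eqref{eq_tilted} is the stationarity condition of~\eqref{eq_def_U}; similar fixed-point equations are used in~\cite{RGT24}. Fact~\ref{fact_exist} shows that a tilted state exists whenever $s>-1$ or $\rho>0$.

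\begin{lemma}\label{lem_tilted}
Let $\alpha\ne1$ and let $\eta$ be a tilted state. Then $u=U$ in~\eqref{eq_tilted}.
\end{lemma}
\begin{proof}
By~\eqref{eq_tilted}, the objective in~\eqref{eq_def_U} equals $u-\frac2s\log\|\xi^{-\frac s2}\omega^{\frac s2}\eta^{\frac\alpha{2z}}\|_{2z/\alpha}$. Lemma~\ref{lem_converse} with $\tau=\eta$ and $X=\eta^{\frac\alpha{2z}}$ shows that this is at most $u$. It tends to $u$ for $\xi\propto\omega+\eps(\id-\omega^0)$ as $\eps\searrow0$.
\end{proof}

For $\tau\in\cC_1$, we write $\Delta(\tau):=D_{\alpha,z}(\rho\|\tau)-U$. Whenever it is finite, Lemma~\ref{lem_tilted} gives
\begin{align}\label{eq_Delta}
\Delta(\tau)=\begin{cases}
-\frac2s\log\big\|\tau^{\frac s2}\sigma^{-\frac s2}\omega^{\frac s2}\eta^{\frac\alpha{2z}}\big\|_{2z}&\text{if }\alpha\ne1\,,\\[2pt]
\tr[\eta(\log\eta-\log\tau+\log\sigma-\log\omega)]&\text{if }\alpha=1\,.
\end{cases}
\end{align}
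The state $\eta^{\otimes n}$ is tilted for the pair $(\rho^{\otimes n},\sigma^{\otimes n})$, and the value of $U$ for this pair is $nU$. Every bound on $g_1=\inf_\tau\Delta(\tau)$ therefore gives a bound on $g_n$ when applied to tensor powers.

\subsection{One-shot upper bound}
The first lemma reduces all pairs $(\alpha,z)$ with the same value of $|s|$ to one norm estimate.

\begin{lemma}\label{lem_reduce}
Let $\alpha\ne1$, $\theta=|s|$, and $Y=\sigma^{\frac\theta2}\omega^{-\frac\theta2}\eta^{\frac12}$. If the support of $\tau\in\cC_1$ contains the range of $Y$, then
\begin{align}
\Delta(\tau)\le\frac2\theta\log\norm{\tau^{-\frac\theta2}Y}_{\frac2{1-\theta}}\,.
\end{align}
\end{lemma}
\begin{proof}
Let $s=-\theta$. The range of $Y$ is the support of $\rho$, so $\Delta(\tau)$ is finite. The operator in~\eqref{eq_Delta} is $\tau^{-\frac\theta2}Y\eta^b$, where $b=\frac\alpha{2z}-\frac12\ge0$. The claim follows from H\"older's inequality, because $\frac1{2z}=\frac{1-\theta}2+b$.

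Let $s=\theta$. Then
\begin{align}
\eta^{\frac12+\frac\alpha{2z}}=\big(\tau^{-\frac\theta2}Y\big)^\dagger\big(\tau^{\frac\theta2}\sigma^{-\frac\theta2}\omega^{\frac\theta2}\eta^{\frac\alpha{2z}}\big)\qquad\text{and}\qquad\frac12+\frac\alpha{2z}=\frac{1-\theta}2+\frac1{2z}\,.
\end{align}
H\"older's inequality gives $1\le\|\tau^{-\frac\theta2}Y\|_{2/(1-\theta)}\,\ee^{-\theta\Delta(\tau)/2}$.
\end{proof}

The second lemma bounds this norm when $Y$ splits into orthogonal pieces.

\begin{lemma}\label{lem_pieces}
Let $\theta\in(0,1)$, and let $E_k$ be finitely many operators with $\tr[E_k^\dagger E_{k'}]=0$ for $k\ne k'$. Let $x_k>0$ and $\tau\ge\sum_kx_kE_kE_k^\dagger$. Then the range of each $E_k$ lies in the support of $\tau$, and for all $t\in\R$
\begin{align}
\Big\|\tau^{-\frac\theta2}\sum_kx_k^{\frac{\theta+\ci t}2}E_k\Big\|_{\frac2{1-\theta}}^2\le\sum_k\norm{E_k}_2^{2(1-\theta)}\,.
\end{align}
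\end{lemma}
\begin{proof}
The statement on supports follows from $\tau\ge x_kE_kE_k^\dagger$. Discard vanishing $E_k$, call the right-hand side $\Sigma$, and put
\begin{align}
G(w)=\tau^{-\frac w2}\sum_kx_k^{\frac{w+\ci t}2}\norm{E_k}_2^{w-\theta}E_k\,.
\end{align}
If $\mathrm{Re}\,w=0$, orthogonality gives $\norm{G(w)}_2^2\le\Sigma$. If $\mathrm{Re}\,w=1$, we use the Cauchy--Schwarz inequality $(\sum_kc_kX_k)(\sum_kc_kX_k)^\dagger\le(\sum_k|c_k|^2)\sum_kX_kX_k^\dagger$ with $X_k=\sqrt{x_k}E_k$. It gives $\norm{G(w)}_\infty^2\le\Sigma$. Now apply~\eqref{eq_SH} with $p_0=2$ and $p_1=\infty$.
\end{proof}

To obtain such pieces, we round the spectra, a device familiar from one-shot hypothesis testing~\cite{TH13}. For $a,b\in\Z$, let $P_a$ be the spectral projector of $\sigma$ for $[\ee^a,\ee^{a+1})$, and let $Q_b$ be that of $\omega$ for $[\ee^b,\ee^{b+1})$. For a projector $\Pi$ on $A$ and $k\in\Z$, define
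\begin{align}\label{eq_gamma_pi}
\gamma_\Pi:=\max_a\norm{P_a\Pi}_\infty^2\qquad\text{and}\qquad\pi_\Pi(k):=\sum_b\big\|P_{b+k}\,\Pi\,Q_b\,\omega^{\frac12}\big\|_2^2\,.
\end{align}

\begin{lemma}[One-shot bound]\label{lem_oneshot}
Let $|s|<1$. Put $\theta=|s|$ if $\alpha\ne1$, and let $\theta\in(0,1)$ be arbitrary if $\alpha=1$. Let $\Pi_j$ be nonzero projectors on $A$ that sum to $\id$, and let $p_j>0$ satisfy $\sum_jp_j\le1$. Then
\begin{align}
g_1\le2+\frac2\theta\log K\qquad\text{for}\qquad K:=\sum_j\Big(\frac{\gamma_{\Pi_j}}{p_j}\Big)^{\frac\theta2}\Big(\sum_k\pi_{\Pi_j}(k)^{1-\theta}\Big)^{\frac12}\,.
\end{align}
\end{lemma}
\begin{proof}
Let $\tilde\sigma=\sum_a\ee^aP_a$ and $\tilde\omega=\sum_b\ee^bQ_b$, so that $\tilde\sigma\le\sigma\le\ee\tilde\sigma$ and $\tilde\omega\le\omega\le\ee\tilde\omega$. If $\alpha\ne1$, put $R=(\sigma\tilde\sigma^{-1})^{\frac\theta2}$, $S=(\tilde\omega\omega^{-1})^{\frac\theta2}$, and $\kappa=\ee^\theta$. If $\alpha=1$, put $R=S=\id$ and $\kappa=1$. In both cases $R$ is a function of $\sigma$ with $R^2\le\kappa\id$, and $S$ is a function of $\omega$ with $S^2\le\id$. Define
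\begin{align}
E_{jk}:=\sum_bP_{b+k}\,R\,\Pi_j\,S\,Q_b\,\eta^{\frac12}\,.
\end{align}
Since $\tr_B\eta=\omega$ commutes with every $Q_b$, we have
\begin{align}\label{eq_EE}
\tr_B[E_{jk}E_{jk'}^\dagger]=\sum_bP_{b+k}R\,\Pi_j\,SQ_b\omega S\,\Pi_j\,RP_{b+k'}\,.
\end{align}
Taking the trace shows that $E_{jk}$ and $E_{jk'}$ are orthogonal for $k\ne k'$, and that $\norm{E_{jk}}_2^2\le\kappa\,\pi_{\Pi_j}(k)$. Using $\sum_b\ee^{-b}SQ_b\omega S\le\ee\id$, we also find
\begin{align}
\tr_B\sum_k\ee^kE_{jk}E_{jk}^\dagger
\overset{\eqref{eq_EE}}{\le}\ee\sum_a\ee^aRP_a\Pi_jP_aR
\overset{\eqref{eq_gamma_pi}}{\le}\ee\kappa\gamma_{\Pi_j}\sigma\,.
\end{align}
Put $c_j=\ee\kappa\gamma_{\Pi_j}/p_j$. By~\eqref{eq_complete}, there is $\tau\in\cC_1$ with $\tau\ge\sum_{j,k}c_j^{-1}\ee^kE_{jk}E_{jk}^\dagger$. Let
\begin{align}
Y(w):=\sum_{j,k}\ee^{\frac{kw}2}E_{jk}=\tilde\sigma^{\frac w2}RS\,\tilde\omega^{-\frac w2}\eta^{\frac12}\,.
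\end{align}
We apply Lemma~\ref{lem_pieces} for each $j$, with $x_k=\ee^k/c_j$, and then use the triangle inequality. This shows that the range of $Y(w)$ lies in the support of $\tau$ and that, for all $t\in\R$,
\begin{align}\label{eq_Ybound}
\norm{\tau^{-\frac\theta2}Y(\theta+\ci t)}_{\frac2{1-\theta}}\le\sum_jc_j^{\frac\theta2}\Big(\kappa^{1-\theta}\sum_k\pi_{\Pi_j}(k)^{1-\theta}\Big)^{\frac12}=(\ee^\theta\kappa)^{\frac12}K\,.
\end{align}
If $\alpha\ne1$, then $Y(\theta)=\sigma^{\frac\theta2}\omega^{-\frac\theta2}\eta^{\frac12}$, and Lemma~\ref{lem_reduce} completes the proof.

If $\alpha=1$, consider $h(w)=\tr[\eta^{\frac{1+w}2}\tau^{-\frac w2}Y(w)]$. It satisfies $h(0)=1$ and $|h(\ci t)|\le1$. By H\"older's inequality and~\eqref{eq_Ybound}, it also satisfies $|h(\theta+\ci t)|\le\ee^{\theta/2}K$. The three-lines theorem gives $|h(x)|\le(\ee^{\theta/2}K)^{x/\theta}$ for $x\in[0,\theta]$. Differentiating at $x=0$ yields
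\begin{align}
2h'(0)=\tr[\eta(\log\eta-\log\tau+\log\tilde\sigma-\log\tilde\omega)]\le1+\frac2\theta\log K\,.
\end{align}
Finally, $\Delta(\tau)\le2h'(0)+1$, because $\log\sigma\le\log\tilde\sigma+\id$ and $\log\tilde\omega\le\log\omega$.
\end{proof}

\begin{remark}\label{rmk_entropy}
For the single projector $\Pi=\id$, we have $\gamma_\Pi=1$, and $\pi:=\pi_{\id}$ is a probability distribution. It is the law of $\lfloor\log\lambda\rfloor-\lfloor\log\lambda'\rfloor$, where the eigenvalues $\lambda$ of $\sigma$ and $\lambda'$ of $\omega$ follow the Nussbaum--Szko\l a distribution~\cite{NS09} of $\omega$. Lemma~\ref{lem_oneshot}, with $\theta\searrow0$ if $\alpha=1$, gives the dimension-free bound
\begin{align}\label{eq_entropy}
U\le D_{\alpha,z}(\rho_{AB}\|\cC_1)\le U+H_{1-|s|}(\pi)+2\,,
\end{align}
where $H_{1-|s|}$ is the R\'enyi entropy of order $1-|s|$.
\end{remark}

\subsection{Regularized Uhlmann's theorem}

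\begin{theorem}[Regularized Uhlmann formula]\label{thm_reg}
For every admissible $(\alpha,z)$,
\begin{align}
D^\infty_{\alpha,z}(\rho_{AB}\|\cC)=U_{\alpha,z}(\rho_{AB}\|\sigma_A)\,.
\end{align}
If $|s|=1$, then $D_{\alpha,z}(\rho_{AB}^{\otimes n}\|\cC_n)=nU_{\alpha,z}(\rho_{AB}\|\sigma_A)$ for every $n$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem_converse} gives $g_n\ge0$. Let $|s|<1$. On $n$ copies, the distribution $\pi$ is supported on $O(n)$ integers. Hence~\eqref{eq_entropy} gives $g_n\le\log n+O(1)$, which proves the formula.

Let $|s|=1$. Product extensions give $g_n\le ng_1$, so it suffices to show $g_1\le0$. Suppose first that a tilted state exists, and put $Y=\sigma^{\frac12}\omega^{-\frac12}\eta^{\frac12}$. Since $\tr_B[YY^\dagger]\le\sigma$, there is $\tau\in\cC_1$ with $\tau\ge YY^\dagger$. Then $\|\tau^{-\frac12}Y\|_\infty\le1$, and Lemma~\ref{lem_reduce} gives $\Delta(\tau)\le0$.

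By Fact~\ref{fact_exist}, only the case of $s=-1$ and singular $\rho$ remains. Let $\rho_\eps$ be the state proportional to $(\rho^{\alpha/z}+\eps\id)^{z/\alpha}$. The middle expression in~\eqref{eq_def_D} is increasing in $\rho^{\alpha/z}$, and the normalization tends to one as $\eps\searrow0$. Therefore
\begin{align}
D_{\alpha,z}(\rho\|\cC_1)\le D_{\alpha,z}(\rho_\eps\|\cC_1)+o(1)=U_{\alpha,z}(\rho_\eps\|\sigma)+o(1)\,.
\end{align}
For $s=-1$, the norm in~\eqref{eq_def_U} is jointly continuous in $\rho$ and $\xi$ on the compact set of all pairs of states. Hence $U_{\alpha,z}(\rho_\eps\|\sigma)\to U$.
\end{proof}

\begin{remark}[Sandwiched case]\label{rmk_sandwiched}
Let $z=\alpha\ne1$ and $M=\sigma^{\frac s2}\rho\sigma^{\frac s2}$. Define
\begin{align}\label{eq_sand_tilt}
\omega=\frac{M_A^\alpha}{\tr[M_A^\alpha]}\qquad\text{and}\qquad\eta=\tr[M_A^\alpha]^{-\frac1\alpha}\,\omega^{-\frac s2}M\omega^{-\frac s2}\,.
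\end{align}
Since $1-s\alpha=\alpha$, we have $\eta_A=\omega$. So~\eqref{eq_tilted} holds with $u=D_\alpha(\rho_A\|\sigma_A)$, and Theorem~\ref{thm_reg} recovers Theorem~\ref{thm_known} for finite $\alpha$.
\end{remark}

\begin{remark}[Pure states]
If $\rho_{AB}$ is pure, the objective in~\eqref{eq_def_U} is $-\frac1s\log\tr[\xi^{-s}\sigma^{\frac s2}\rho_A\sigma^{\frac s2}]$, which depends on $(\alpha,z)$ only through $s$. Hence $U=D_{1/(1+s)}(\rho_A\|\sigma_A)$. For commuting marginals with a nonconstant likelihood ratio, this equals $D_{\alpha,z}(\rho_A\|\sigma_A)$ only if $\frac1{1+s}=\alpha$, that is, $z=\alpha$. The sandwiched divergences are therefore the only members of the family for which Theorem~\ref{thm_known} holds in its original form.
\end{remark}

\begin{remark}[Singular $\sigma$]\label{rmk_singular}
Every extension of $\sigma$ is supported on the range of $\sigma^0\otimes\id_B$. For $\alpha\ge1$, either all divergences above are infinite, or we can restrict $A$ to the support of $\sigma$. For $\alpha<1$, we can replace $\rho^{\alpha/z}$ by $\sigma^0\rho^{\alpha/z}\sigma^0$. If this operator vanishes, all divergences are infinite. Otherwise, it is a multiple of $\rho'^{\,\alpha/z}$ for a state $\rho'$, and the multiple cancels in $g_n$. Our results then apply to $\rho'$ on the smaller space.
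\end{remark}

\section{Rate of convergence}\label{sec_rate}
In this section $|s|<1$, and $\eta$ is a fixed tilted state with marginal $\omega$. We write $\sigma_n$, $\omega_n$, and $\eta_n$ for the $n$-fold tensor powers. The letter $C$ denotes constants that may depend on $\rho,\sigma,\alpha,z$, and may change from line to line. They never depend on $n$, on a projector, or on an extension.

\subsection{Upper bounds}
Let $\theta=|s|$ if $\alpha\ne1$, and $\theta=\frac12$ if $\alpha=1$. Fix an integer $m\ge\frac\theta{1-\theta}$. The objects $P_a,Q_b,\gamma_\Pi,\pi_\Pi$ now refer to $\sigma_n$ and $\omega_n$. For an operator $O$ on $A$, define its fluctuation operator
\begin{align}\label{eq_fluct}
\hat O:=\frac1{\sqrt n}\sum_{i=1}^n\big(O_{A_i}-\tr[\omega O]\big)\,.
\end{align}
By Fact~\ref{fact_moments}, any fixed polynomial in such operators has an expectation in $\omega_n$ that is bounded in $n$. We put $H=\log\sigma$ and $J=\log\omega$.

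\begin{lemma}\label{lem_width}
Let $\Pi$ be a projector on $A^n$ and let $\mu=\tr[\Pi\omega_n]$. Then
\begin{align}
\sum_k\pi_\Pi(k)^{1-\theta}\le Cn^{\frac\theta2}\Big(\tr[\hat H^{2m}\Pi\omega_n\Pi]+\sqrt\mu\Big)^{1-\theta}\,.
\end{align}
\end{lemma}
\begin{proof}
Let $\bar a=n\,\tr[\omega H]$, $\bar b=n\,\tr[\omega J]$, and $v_k=1+|k-\bar a+\bar b|/\sqrt n$. We have $\sum_kv_k^{-2}\le4\sqrt n$ and $2m\frac{1-\theta}\theta\ge2$. H\"older's inequality therefore gives
\begin{align}\label{eq_width1}
\sum_k\pi_\Pi(k)^{1-\theta}\le(4\sqrt n)^\theta\Big(\sum_k\pi_\Pi(k)v_k^{2m}\Big)^{1-\theta}\,.
\end{align}
The numbers $\|P_a\Pi Q_b\omega_n^{1/2}\|_2^2$ sum over $b$ to $\tr[P_a\Pi\omega_n\Pi]$, and over $a$ to $\tr[\Pi Q_b\omega_n]$. Moreover,
\begin{align}
v_{a-b}^{2m}\le C\Big(1+\frac{(a-\bar a)^{2m}}{n^m}+\frac{(b-\bar b)^{2m}}{n^m}\Big)\,.
\end{align}
On the range of $P_a$, the operator $\sqrt n\hat H$ differs from $a-\bar a$ by at most one. The same holds for $\sqrt n\hat J$ and $b-\bar b$ on the range of $Q_b$. Since $\hat J$ commutes with $\omega_n$, we obtain
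\begin{align}\label{eq_width2}
\sum_k\pi_\Pi(k)v_k^{2m}\le C\Big(\mu+\tr[\hat H^{2m}\Pi\omega_n\Pi]+\tr[\Pi\hat J^{2m}\omega_n]\Big)\,.
\end{align}
By the Cauchy--Schwarz inequality, the last term is at most $\sqrt\mu\,\tr[\hat J^{4m}\omega_n]^{\frac12}\le C\sqrt\mu$. As $\mu\le\sqrt\mu$, the claim follows from~\eqref{eq_width1} and~\eqref{eq_width2}.
\end{proof}

Taking the single projector $\Pi=\id$ in Lemmas~\ref{lem_oneshot} and~\ref{lem_width} gives $K\le Cn^{\theta/4}$. Hence, for all states,
\begin{align}\label{eq_halflog}
g_n\le\tfrac12\log n+C\,.
\end{align}
To remove the logarithm, we need projectors with $\gamma_\Pi$ of order $n^{-1/2}$. We obtain them from a commutator estimate in the spirit of Kato's theory of smooth operators~\cite{Kat68}.

\begin{lemma}\label{lem_spread}
Suppose that $[\omega,\sigma]\ne0$. There is an operator $L$ on $A$ such that, for all $n$, all $a\in\Z$, and all unit vectors $\phi$ on $A^n$,
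\begin{align}
\bra\phi P_a\ket\phi\le\frac C{\sqrt n}\big(\|\hat L\phi\|+\|\hat L^\dagger\phi\|\big)\,.
\end{align}
\end{lemma}
\begin{proof}
There are eigenvectors $\ket x$ and $\ket y$ of $\sigma$, with eigenvalues $\lambda_x>\lambda_y$, such that $c:=\bra y\omega\ket x\ne0$. Put $L=\ket x\!\bra y$ and $\nu=\log(\lambda_x/\lambda_y)>0$. Let $W_E$ be the spectral projector of $\log\sigma_n$ for $[E,\infty)$. The operator $\sum_iL_{A_i}=\sqrt n\hat L+nc$ raises the eigenvalues of $\log\sigma_n$ by $\nu$. Therefore $(\sqrt n\hat L+nc)W_E=W_{E+\nu}(\sqrt n\hat L+nc)$, which we rearrange as
\begin{align}
\sqrt n\,c\,(W_E-W_{E+\nu})=W_{E+\nu}\hat L-\hat LW_E\,.
\end{align}
The expectation of the right-hand side in $\phi$ has modulus at most $\|\hat L\phi\|+\|\hat L^\dagger\phi\|$. The claim follows because $[a,a+1)$ is covered by $\lceil1/\nu\rceil$ intervals of the form $[E,E+\nu)$.
\end{proof}

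\begin{lemma}\label{lem_bounded}
If $[\omega,\sigma]\ne0$, then $g_n\le C$ for all $n$.
\end{lemma}
\begin{proof}
With $L$ from Lemma~\ref{lem_spread}, define
\begin{align}
N:=\id+\hat L^\dagger\hat L+\hat L\hat L^\dagger+\hat H^{2m}\,.
\end{align}
For $j\ge0$, let $\Pi_j$ be the spectral projector of $N$ for $[4^j,4^{j+1})$, discarding those that vanish. Put $p_j=2^{-j-1}$ and $\mu_j=\tr[\Pi_j\omega_n]$. Every unit vector $\phi$ in the range of $\Pi_j$ satisfies $\bra\phi N\ket\phi\le4^{j+1}$. Hence
\begin{align}\label{eq_shell}
\gamma_{\Pi_j}\overset{\textnormal{Lem.~\ref{lem_spread}}}{\le}\frac{C2^j}{\sqrt n}\qquad\text{and}\qquad\tr[\hat H^{2m}\Pi_j\omega_n\Pi_j]\le4^{j+1}\mu_j\,.
\end{align}
Fix an integer $l>\frac2{1-\theta}$. Markov's inequality and Fact~\ref{fact_moments} give $\mu_j\le4^{-jl}\,\tr[N^l\omega_n]\le C4^{-jl}$. By Lemma~\ref{lem_width}, we then have
\begin{align}\label{eq_shell2}
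\sum_k\pi_{\Pi_j}(k)^{1-\theta}\le Cn^{\frac\theta2}\,2^{j(2-l)(1-\theta)}\,.
\end{align}
In the quantity $K$ of Lemma~\ref{lem_oneshot}, the powers of $n$ now cancel:
\begin{align}
K\overset{\eqref{eq_shell},\eqref{eq_shell2}}{\le}C\sum_{j\ge0}\Big(\frac{4^j}{\sqrt n}\Big)^{\frac\theta2}n^{\frac\theta4}\,2^{\frac{j(2-l)(1-\theta)}2}=C\sum_{j\ge0}2^{j\left(1-\frac{l(1-\theta)}2\right)}\le C\,.
\end{align}
Lemma~\ref{lem_oneshot} gives the claim.
\end{proof}

\subsection{Lower bounds}
Put $r:=\min\{\frac\alpha{2z},\frac12\}$. Then $r=\frac\alpha{2z}$ for $\alpha\le1$, and $r=\frac12$ for $\alpha\ge1$. The next lemma adapts the recoverability argument of~\cite{Wil15,JRSWW18} to the tilted state.

\begin{lemma}\label{lem_recover}
For $\tau\in\cC_1$, let $f(t):=\big\|\tau^{\frac12}\sigma^{-\frac{1+\ci t}2}\omega^{\frac{1+\ci t}2}\eta^r\big\|_{\frac2{1+2r}}$. Then $f\le1$ and
\begin{align}
\Delta(\tau)\ge-\int_\R\beta_{|s|}(t)\log f(t)^2\,\di t\,.
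\end{align}
\end{lemma}
\begin{proof}
We have $\|\tau^{\frac12}\sigma^{-\frac{1+\ci t}2}\omega^{\frac{1+\ci t}2}\|_2=1$, so H\"older's inequality gives $f\le1$. We may assume that $\Delta(\tau)$ is finite. Let $G(w)=\tau^{\frac w2}\sigma^{-\frac w2}\omega^{\frac w2}\eta^r$. Then $\norm{G(\ci t)}_{1/r}\le1$ and $\norm{G(1+\ci t)}_{2/(1+2r)}=f(t)$. For every $\theta\in(0,1)$, we obtain
\begin{align}\label{eq_hirsch}
-\frac2\theta\log\norm{G(\theta)}_{\frac2{\theta+2r}}\overset{\eqref{eq_SH}}{\ge}-\int_\R\beta_\theta(t)\log f(t)^2\,\di t\,.
\end{align}
If $s>0$, take $\theta=s$. The left-hand side then equals $\Delta(\tau)$, by~\eqref{eq_Delta}.

If $s<0$, take $\theta=-s$. The support of $\tau$ contains that of $\rho$, and so
\begin{align}
G(\theta)^\dagger\big(\tau^{\frac s2}\sigma^{-\frac s2}\omega^{\frac s2}\eta^{\frac\alpha{2z}}\big)=\eta^{\frac12+\frac\alpha{2z}}\,.
\end{align}
Since $\frac{1+\theta}2+\frac1{2z}=\frac12+\frac\alpha{2z}$, H\"older's inequality gives $\norm{G(\theta)}_{2/(1+\theta)}\ee^{\theta\Delta(\tau)/2}\ge1$. Thus $\Delta(\tau)$ is at least the left-hand side of~\eqref{eq_hirsch}.

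If $\alpha=1$, put $h(\theta)=\tr[\eta^{\frac{1-\theta}2}G(\theta)]$. Then $|h(\theta)|\le\norm{G(\theta)}_{2/(1+\theta)}$, $h(0)=1$, and $2h'(0)=-\Delta(\tau)$. Let $\theta\searrow0$ in~\eqref{eq_hirsch} and apply Fatou's lemma to the nonnegative function $-\log f^2$.
\end{proof}

The following packing bound says that one operator cannot have a large overlap with many distinguishable tensor powers.

\begin{lemma}\label{lem_packing}
Let $\ell$ be Hermitian with $[\eta,\ell]\ne0$, and let $\eta(t)=\ee^{\ci t\ell/2}\eta\,\ee^{-\ci t\ell/2}$. There are $\delta,C>0$, depending only on $\eta,\ell,r$, with the following property. For every $n$, every operator $\Xi$ on $A^nB^n$ with $\norm\Xi_2\le1$, and every interval $I$ of length $\delta$,
\begin{align}
\int_I\norm{\Xi\,\big(\eta(t)^{\otimes n}\big)^r}_{\frac2{1+2r}}^2\di t\le\frac C{\sqrt n}\,.
\end{align}
\end{lemma}
\begin{proof}
The distance $\norm{\eta(t)-\eta(t')}_1$ depends only on $t-t'$, and $\eta'(0)\ne0$. By the Fuchs--van de Graaf inequality $F(\xi,\xi')\le1-\frac14\norm{\xi-\xi'}_1^2$~\cite{FG99}, there are $c,\delta>0$ such that
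\begin{align}\label{eq_fid}
F\big(\eta(t),\eta(t')\big)\le\ee^{-c(t-t')^2}\qquad\text{whenever }|t-t'|\le\delta\,.
\end{align}
Fix $t_0$, and consider the points $t_j=t_0+j/\sqrt n$, $j\in\Z$, that lie in $I$. Put $\xi_j=\eta(t_j)^{\otimes n}$. By duality of Schatten norms, there are $Z_j$ with $\norm{Z_j}_{2/(1-2r)}=1$ such that $\Psi_j:=\xi_j^rZ_j$ satisfies $\tr[\Xi\Psi_j]=\|\Xi\,\xi_j^r\|_{2/(1+2r)}$. The Araki--Lieb--Thirring inequality (ALT)~\cite{Ara90} states that $\|X^\kappa Y^\kappa\|_{1/\kappa}\le\norm{XY}_1^\kappa$ for $X,Y\ge0$ and $\kappa\in(0,1]$. With $\kappa=2r$, we obtain
\begin{align}
|\tr[\Psi_j^\dagger\Psi_k]|\overset{\textnormal{H\"older}}{\le}\norm{\xi_j^r\xi_k^r}_{\frac1{2r}}\overset{\textnormal{ALT}}{\le}F(\xi_j,\xi_k)^r\overset{\eqref{eq_fid}}{\le}\ee^{-cr(j-k)^2}\,.
\end{align}
The Gram matrix of the $\Psi_j$ thus has operator norm at most $C:=\sum_{j\in\Z}\ee^{-crj^2}$. It follows that $\sum_j|\tr[\Xi\Psi_j]|^2\le C\norm\Xi_2^2\le C$. Integrating over $t_0\in[0,n^{-1/2})$ proves the lemma.
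\end{proof}

\subsection{The three regimes}

\begin{theorem}[Rate of convergence]\label{thm_rate}
Let $(\alpha,z)$ be admissible with $|s|<1$. Let $\eta_{AB}$ be a tilted state with marginal $\omega_A$, and put $\ell_A=\log\omega_A-\log\sigma_A$. There is a constant $C$ such that the following hold for all $n\ge1$.
\begin{enumerate}[(a)]
\item If $[\omega_A,\sigma_A]\ne0$, then $0\le g_n\le C$.
\item If $[\omega_A,\sigma_A]=0$ and $[\eta_{AB},\ell_A\otimes\id_B]\ne0$, then $|g_n-\frac12\log n|\le C$.
\item If $[\omega_A,\sigma_A]=0$ and $[\eta_{AB},\ell_A\otimes\id_B]=0$, then $g_n=0$.
\end{enumerate}
For $z=\alpha\in(\frac12,\infty)$, the three conditions are unchanged if $\eta_{AB}$ and $\omega_A$ are replaced by $\rho_{AB}$ and $\rho_A$. In particular,~\eqref{eq_main2} holds.
\end{theorem}
\begin{proof}
Part (a) follows from Lemmas~\ref{lem_converse} and~\ref{lem_bounded}.

In part (b), the upper bound is~\eqref{eq_halflog}. For the lower bound, let $\tau\in\cC_n$ and put $\Xi=\tau^{\frac12}\sigma_n^{-\frac12}\omega_n^{\frac12}$, so that $\norm\Xi_2=1$. Since $\omega$ and $\sigma$ commute, $\sigma^{-\ci t/2}\omega^{\ci t/2}=\ee^{\ci t\ell/2}\omega^0$. On $n$ copies, the function in Lemma~\ref{lem_recover} is therefore
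\begin{align}
f(t)=\norm{\Xi\,\big(\eta(t)^{\otimes n}\big)^r}_{\frac2{1+2r}}\,.
\end{align}
Divide $\R$ into intervals of length $\delta$. The density $\beta_{|s|}$ is bounded and decays exponentially, so its suprema over these intervals are summable. Hence
\begin{align}
D_{\alpha,z}(\rho^{\otimes n}\|\tau)-nU
&\overset{\textnormal{Lem.~\ref{lem_recover}}}{\ge}-\int_\R\beta_{|s|}(t)\log f(t)^2\,\di t\\
&\overset{\textnormal{Jensen}}{\ge}-\log\int_\R\beta_{|s|}(t)f(t)^2\,\di t
\overset{\textnormal{Lem.~\ref{lem_packing}}}{\ge}\frac12\log n-C\,.
\end{align}
The constant does not depend on $\tau$, which proves (b).

In part (c), let $\tau=\ee^{-\ell}\eta+\sigma(\id-\omega^0)\otimes\id_B/d_B$. The two summands are positive semidefinite with orthogonal supports, and $\tr_B\tau=\sigma$. For $\alpha\ne1$, the operator in~\eqref{eq_Delta} equals $\eta^{\frac1{2z}}$. For $\alpha=1$, we have $\log\tau=\log\eta-\ell$ on the support of $\eta$. In both cases $\Delta(\tau)=0$, and so $0\le g_n\le ng_1\le0$.

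For the last assertion, nothing needs to be shown if $\alpha=1$. Otherwise, take the tilted state~\eqref{eq_sand_tilt}. Its marginal commutes with $\sigma$ if and only if $\rho_A$ does. In that case, $\ell$ equals $\alpha(\log\rho_A-\log\sigma)$ plus a constant on the support of $\rho_A$, and $\eta\propto\ee^{-s\ell/2}\rho\,\ee^{-s\ell/2}$. Thus $\eta$ commutes with $\ell$ if and only if $\rho$ commutes with $\log\rho_A-\log\sigma$.
\end{proof}

\begin{remark}
Theorems~\ref{thm_reg} and~\ref{thm_rate} determine $D_{\alpha,z}(\rho_{AB}^{\otimes n}\|\cC_n)$ up to $O(1)$ for all states and all admissible parameters. We do not determine the constant term, and we do not know whether $g_n$ converges in case~(a).
\end{remark}

\appendix
\section{Technical results}

\begin{fact}\label{fact_exist}
If $s>-1$ or $\rho>0$, then a tilted state exists.
\end{fact}
\begin{proof}
We may assume $\alpha\ne1$. Put $q=\frac z\alpha$ and $M=\sigma^{\frac s2}\rho^{\frac1q}\sigma^{\frac s2}$, and let $A_0$ be the support of $M_A$. Then $M$ is supported on $A_0\otimes B$. For operators $\xi$ on $A_0$, define
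\begin{align}
\Phi(\xi):=\tr\big[(\xi^{-\frac s2}M\xi^{-\frac s2})^q\big]=\tr\big[(M^{\frac12}\xi^{-s}M^{\frac12})^q\big]\,.
\end{align}
We first show that $\Phi$ has an extremum over states at some $\omega$ that is positive definite on $A_0$.

If $s>0$, then $\Phi(\xi)^{1/q}\ge\tr[\xi^{-s}M_A]/(d_Ad_B)$ diverges as $\xi>0$ approaches a singular state. So the minimum over positive definite states is attained.

If $s=-\theta<0$, then $q\le1$, and $\Phi$ is continuous on $\St(A_0)$. Let $\omega$ be a maximizer, and suppose that the projector $\Pi$ onto its kernel in $A_0$ is nonzero. With $h(x):=\tr[(M^{\frac12}(\omega^\theta+x\Pi)M^{\frac12})^q]$, we have
\begin{align}\label{eq_perturb}
\Phi\Big(\frac{\omega+\eps\Pi}{1+\eps\,\tr\,\Pi}\Big)=h(\eps^\theta)\big(1-O(\eps)\big)\,.
\end{align}
The function $h$ is concave, and $h(1)>h(0)$ because $\tr[\Pi M_A]>0$. Thus $h(x)\ge h(0)+cx$ on $[0,1]$ for some $c>0$. If $\theta<1$, then~\eqref{eq_perturb} exceeds $h(0)=\Phi(\omega)$ for small $\eps$, a contradiction. If $\theta=1$, then $q<1$, and $M>0$ by assumption. All eigenvalues of $M^{\frac12}(\omega+x\Pi)M^{\frac12}$ are nondecreasing in $x$. The smallest one vanishes at $x=0$ and is at least $x\lambda_{\min}(M)$ for small $x$. Hence $h(x)\ge h(0)+cx^q$ for small $x$, and we reach the same contradiction.

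Now put $Z=\omega^{-\frac s2}M\omega^{-\frac s2}$ and $\eta=Z^q/\tr[Z^q]$. For Hermitian $X$ on $A_0$, let $\omega_\eps=(\omega^{-\frac s2}\ee^{2\eps X}\omega^{-\frac s2})^{-\frac1s}$. Then
\begin{align}
\log\Phi\Big(\frac{\omega_\eps}{\tr\,\omega_\eps}\Big)=\log\tr\big[(Z^{\frac12}\ee^{2\eps X}Z^{\frac12})^q\big]+sq\log\tr\,\omega_\eps\,.
\end{align}
The operator inside the first trace has a fixed support, so the right-hand side is differentiable in $\eps$. Its derivative at $\eps=0$ is $2q(\tr[X\eta]-\tr[X\omega])$. This vanishes for every $X$, so $\eta_A=\omega$. Solving $Z=\norm Z_q\eta^{1/q}$ for $\rho^{1/q}$ gives~\eqref{eq_tilted}.
\end{proof}

The second fact is the standard moment bound behind the quantum central limit theorem.

\begin{fact}\label{fact_moments}
For operators $O_1,\dots,O_l$ on $A$, the quantity $\tr[\omega^{\otimes n}\hat O_1\cdots\hat O_l]$ is bounded in $n$.
\end{fact}
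\begin{proof}
Expand the product using~\eqref{eq_fluct}. This gives $n^{-l/2}$ times a sum over tuples of sites $(i_1,\dots,i_l)$, and each term has modulus at most $\prod_j2\norm{O_j}_\infty$. A term vanishes if some site occurs exactly once. The remaining tuples involve at most $l/2$ distinct sites, so there are $O(n^{l/2})$ of them.
\end{proof}

\section{The bounded gap need not vanish}\label{app_const}

\begin{fact}\label{fact_const}
Let $|s|<1$ and let $\rho_{AB}$ be pure. Put
\begin{align}
V:=\tr[\omega(\log\omega-\log\sigma)^2]-D(\omega\|\sigma)^2\qquad\text{and}\qquad V':=\big\|[\log\sigma,\omega^{\frac12}]\big\|_2^2\,.
\end{align}
If $V>V'$, then $\liminf_{n\to\infty}g_n>0$.
\end{fact}
\begin{proof}
By~\eqref{eq_tilted}, $\eta=\ket\psi\!\bra\psi$ is pure. For $\tau\in\cC_n$, define
\begin{align}
\psi_t=\big(\sigma^{-\frac{\ci t}2}\omega^{\frac{\ci t}2}\psi\big)^{\otimes n}\qquad\text{and}\qquad\Xi_t=\tau^{\frac12}\sigma_n^{-\frac{1+\ci t}2}\omega_n^{\frac12}\sigma_n^{\frac{\ci t}2}\,.
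\end{align}
Then $\xi_t:=\Xi_t^\dagger\Xi_t$ is a state, and the function in Lemma~\ref{lem_recover} satisfies $f(t)^2=\bra{\psi_t}\xi_t\ket{\psi_t}$. Let $d=n^{-1/2}$. A second-order Taylor expansion in $d$ gives, as $n\to\infty$,
\begin{align}
|\langle\psi_t|\psi_{t+d}\rangle|&=\big|\tr[\omega^{1+\frac{\ci d}2}\sigma^{-\frac{\ci d}2}]\big|^n\to\ee^{-V/8}\,,\\
\sqrt{F(\xi_t,\xi_{t+d})}\ge|\tr[\Xi_t^\dagger\Xi_{t+d}]|&=\big|\tr[\omega^{\frac12}\sigma^{-\frac{\ci d}2}\omega^{\frac12}\sigma^{\frac{\ci d}2}]\big|^n\to\ee^{-V'/8}\,.
\end{align}
Neither sequence on the right depends on $t$ or $\tau$. The Bures angle $\arccos\sqrt F$ is a metric, so the triangle inequality yields
\begin{align}
\arccos f(t)+\arccos f(t+d)\ge\arccos\ee^{-V/8}-\arccos\ee^{-V'/8}-o(1)\,.
\end{align}
Since $V>V'$, there is $\eps\in(0,\frac\pi2)$ such that $f(t)f(t+d)\le\cos\eps$ for all $t$, all $\tau$, and all large $n$. Taking logarithms and integrating over $t\in[0,1]$ gives $-\int_0^2\log f(t)^2\,\di t\ge-\log\cos\eps$. Lemma~\ref{lem_recover} now shows that $g_n\ge-\beta_{|s|}(2)\log\cos\eps>0$ for all large $n$.
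\end{proof}

For example, let $\alpha=1$ and $\sigma_A=\mathrm{diag}(\frac13,\frac23)$, and let $\rho_{AB}$ purify $\rho_A=\frac12\left(\begin{smallmatrix}1&x\\x&1\end{smallmatrix}\right)$. As $x\to0$, we have $V\to\frac14(\log2)^2$ and $V'\to0$. For small $x\ne0$, Theorem~\ref{thm_rate}(a) and Fact~\ref{fact_const} therefore give $g_n=\Theta(1)$. At $x=0$, Theorem~\ref{thm_rate}(b) gives $g_n=\frac12\log n+O(1)$.

\begin{thebibliography}{99}
\bibitem{Abe14} J.~\AA berg. Catalytic coherence. \emph{Phys. Rev. Lett.} 113, 150402 (2014).
\bibitem{Ara90} H.~Araki. On an inequality of Lieb and Thirring. \emph{Lett. Math. Phys.} 19, 167 (1990).
\bibitem{AD15} K.~Audenaert and N.~Datta. $\alpha$-$z$-R\'enyi relative entropies. \emph{J. Math. Phys.} 56, 022202 (2015).
\bibitem{Bei13} S.~Beigi. Sandwiched R\'enyi divergence satisfies data processing inequality. \emph{J. Math. Phys.} 54, 122202 (2013).
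\bibitem{DJKR06} I.~Devetak, M.~Junge, C.~King, and M.~B.~Ruskai. Multiplicativity of completely bounded $p$-norms implies a new additivity result. \emph{Commun. Math. Phys.} 266, 37 (2006).
\bibitem{FFF25} K.~Fang, H.~Fawzi, and O.~Fawzi. Uhlmann's theorem for measured divergences. arXiv:2502.07745 (2025).
\bibitem{FG99} C.~Fuchs and J.~van de Graaf. Cryptographic distinguishability measures for quantum-mechanical states. \emph{IEEE Trans. Inf. Theory} 45, 1216 (1999).
\bibitem{GML25} F.~Girardi, F.~A.~Mele, and L.~Lami. Random purification channel made simple. arXiv:2511.23451 (2025).
\bibitem{GMZFL25} F.~Girardi, F.~A.~Mele, H.~Zhao, M.~Fanizza, and L.~Lami. Random Stinespring superchannel: converting channel queries into dilation isometry queries. arXiv:2512.20599 (2025).
\bibitem{JRSWW18} M.~Junge, R.~Renner, D.~Sutter, M.~M.~Wilde, and A.~Winter. Universal recovery maps and approximate sufficiency of quantum relative entropy. \emph{Ann. Henri Poincar\'e} 19, 2955 (2018).
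\bibitem{Kat68} T.~Kato. Smooth operators and commutators. \emph{Studia Math.} 31, 535 (1968).
\bibitem{MSR25} G.~Mazzola, D.~Sutter, and R.~Renner. Uhlmann's theorem for relative entropies. arXiv:2502.01749 (2025).
\bibitem{MFSR24} T.~Metger, O.~Fawzi, D.~Sutter, and R.~Renner. Generalised entropy accumulation. \emph{Commun. Math. Phys.} 405, 261 (2024).
\bibitem{NS09} M.~Nussbaum and A.~Szko\l a. The Chernoff lower bound for symmetric quantum hypothesis testing. \emph{Ann. Statist.} 37, 1040 (2009).
\bibitem{Pis98} G.~Pisier. Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps. \emph{Ast\'erisque} 247 (1998).
\bibitem{RGT24} R.~Rubboli, M.~M.~Goodarzi, and M.~Tomamichel. Quantum conditional entropies from convex trace functionals. arXiv:2410.21976 (2024).
\bibitem{SBT17} D.~Sutter, M.~Berta, and M.~Tomamichel. Multivariate trace inequalities. \emph{Commun. Math. Phys.} 352, 37 (2017).
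\bibitem{TH13} M.~Tomamichel and M.~Hayashi. A hierarchy of information quantities for finite block length analysis of quantum tasks. \emph{IEEE Trans. Inf. Theory} 59, 7693 (2013).
\bibitem{Uhl76} A.~Uhlmann. The ``transition probability'' in the state space of a $*$-algebra. \emph{Rep. Math. Phys.} 9, 273 (1976).
\bibitem{Wil15} M.~M.~Wilde. Recoverability in quantum information theory. \emph{Proc. R. Soc. A} 471, 20150338 (2015).
\bibitem{Zha20} H.~Zhang. From Wigner--Yanase--Dyson conjecture to Carlen--Frank--Lieb conjecture. \emph{Adv. Math.} 365, 107053 (2020).
\end{thebibliography}

\end{document}
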